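\documentclass[12pt]{iopart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts}
\usepackage{bm}
\newcommand{\curl}{\nabla\times}
\newcommand{\ez}{\bm{e}_z}
\newcommand{\Real}{\mathop{\rm Re}}

\begin{document}

\title{Twisted multilayer windings for low-loss microwave control of trapped ions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{indented}
\item[] 
\end{indented}

\begin{abstract}
We present a winding scheme for multilayer ion traps in which the Ohmic loss of a microwave near-field gradient falls as $1/N$ with the number $N$ of thick metal levels, whereas laminated conductors give $1/\sqrt N$. We benchmark it against a new lower bound that holds for every layout with vertical side walls, eddy currents and vias included. For many levels of one skin depth each, the scheme is optimal to within $0.6\%$. The results are analytical and assume magnetoquasistatic fields. The construction needs narrow lines and an ion height much larger than the stack thickness.
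\end{abstract}

\section{Introduction}

Oscillating magnetic field gradients from conductors in a trap chip can entangle ions without laser beams~\cite{ospelkaus}, and such gates now reach high fidelities~\cite{zarantonello,srinivas,loeschnauer}. The currents heat the chip, however. This restricts both the gate speed and the number of zones that can be operated at once.

Bautista-Salvador \etal~\cite{bautista} introduced a process that can in principle stack any number of thick, planarized metal levels, and used two of them for a three-dimensional microwave meander. That conductor produces $54.8$\,T/m at a height of $35\,\mu$m from $1.9$\,W of input power~\cite{hahn}. Multilayer traps have since acquired buried spiral resonators~\cite{boldin} and through-glass vias~\cite{iseke}. Losses have been lowered through the material, by cooling~\cite{weber} or by using a superconductor~\cite{tsuchimoto}. This leaves open how much can be gained, for a given normal metal, from the levels themselves.

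The obstacle is that each level induces eddy currents in the others. The established remedy is lamination~\cite{clogston,dowell}: $N$ insulated foils, each much thinner than the skin depth, reduce the loss in proportion to $1/\sqrt N$~\cite{sullivan,kurs}. To our knowledge this is the best scaling with the number of levels obtained so far, and it has no use for thick metal. Performance bounds for magnetic traps have been computed by optimizing over freely prescribed stationary currents~\cite{liska}, which leaves eddy currents out.

Here we show that thick levels can give a loss proportional to $1/N$. Each level is divided into tall, narrow lines that follow the horizontal magnetic field, and their direction turns by $\pi/N$ from one level to the next. Rotating a field of constant magnitude through a layered winding is an idea from force-free magnets, where it relieves mechanical stress~\cite{furth,shneerson}. We use it to suppress eddy currents and realize it with a single series wire. We then prove that, for many levels, eddy currents cost every layout at least a factor $\pi^2/4$ over the direct-current limit, and that this constant is sharp. No device has been fabricated or simulated for this work.

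\section{Design Methods}\label{sec:methods}

The stack fills the slab $-T<z<0$. Each of its $N$ levels consists of a wiring layer $\mathrm{L}_j$ and a via layer $\mathrm{V}_j$ beneath it. The $2N$ layers may have any thicknesses. In each of them the metal is a prism with vertical walls over a bounded Lipschitz set, which may be disconnected or empty. For conductivity $\sigma$ and angular frequency $\omega$ we write $\delta=(2/\omega\mu_0\sigma)^{1/2}$, $R_s=1/\sigma\delta$ and $\kappa=2\rmi/\delta^2$.

We neglect displacement currents. The complex current density $\bm J$ is then square integrable, divergence free and zero outside the metal. With $\bm A=(-\Delta)^{-1}\bm J$ and $\bm H=\curl\bm A$, the laws of Ohm and Faraday give
\begin{equation}\label{eq:ohm}
\curl\bm J=-\kappa\bm H\qquad\mbox{inside each prism.}
\end{equation}
The circuit is driven by any number of lossless ports, modelled as voltage jumps across conductor cross sections, and it dissipates $P=\|\bm J\|^2/2\sigma$. All norms and inner products are those of $L^2$, taken over the plane for functions of $(x,y)$ or at fixed $z$. Inner products are linear in the second argument, and a subscript $t$ denotes horizontal components.

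As in Ref.~\cite{hahn}, the task is to place a radial quadrupole at the ion:
\begin{equation}\label{eq:task}
\bm H=0,\qquad \mu_0|\partial_zH_x|=B'\qquad\mbox{at }(0,0,d).
\end{equation}
Let $q_0(\bm k)$ be the Fourier transform of $H_z$ at $z=0$, with $\bm k=k\hat{\bm k}$ and $\hat{\bm k}=(\cos\theta,\sin\theta)$. Above the chip the transformed field is $(\ez-\rmi\hat{\bm k})\,q_0\rme^{-kz}$, so that at the ion
\[
\partial_zH_x+\frac{H_x}{d}=\int \rmi\Big(k-\frac1d\Big)\cos\theta\,\rme^{-kd}q_0\,\frac{\rmd^2k}{4\pi^2}.
\]
The kernel has squared norm $1/32\pi d^4$. By the Cauchy--Schwarz inequality, (\ref{eq:task}) requires
\begin{equation}\label{eq:pattern}
\|H_z(0)\|^2\ge32\pi\,(B'd^2/\mu_0)^2 .
\end{equation}
Equality holds for $q_0\propto\rmi(kd-1)\cos\theta\,\rme^{-kd}$, whose field does vanish at the ion. We therefore measure the loss by
\begin{equation}\label{eq:r}
r=\frac{P}{P_0}\ge\frac{\delta\,\|\bm J\|^2}{\|H_z(0)\|^2},\qquad P_0=16\pi R_s\Big(\frac{B'd^2}{\mu_0}\Big)^2 .
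\end{equation}
For the parameters of Ref.~\cite{hahn}, which uses gold at $1.08$\,GHz, $\delta=2.4\,\mu$m and $P_0=1.5$\,mW. We first recall what lamination achieves and then describe the new winding.

\subsection{Parallel Level Winding (PLW) Method}

In a laminated conductor the currents in all levels are parallel. For $T\ll d$ the standard description is one-dimensional~\cite{dowell}. A single horizontal component $H(z)$ passes from $-H_0$ below the stack to $H_0$ above it. It is constant between the foils and obeys $H'=J$, $J'=\kappa H$ inside them, and $r=\delta\int|J|^2\rmd z/|H_0|^2$. For many thin foils with equal currents and thickness $h$,
\[
r\simeq\frac{4\delta}{Nh}+\frac{Nh^3}{9\delta^3}.
\]
The second term is the proximity loss, and the minimum over $h$ is $2.87/\sqrt N$.

No choice of thicknesses, amplitudes or phases changes this exponent. Let $M=\max|H|$. The function $H^2$ traces a closed curve of length $2\int|J||H|$. Since $H$ ends at the negative of its initial value, the curve meets every closed ray from the origin, and so $\int|J||H|\ge M^2$. For $\ell>0$ let $\eta$ be the distance to the nearest foil face divided by $\ell$, capped at $1$. Multiplying $\Real(J^*J')'=|J'|^2$ by $\eta^2$ and integrating gives $\|\eta J'\|\le2\|J\|/\ell$. Splitting $\int|J||H|$ with the weights $\eta$ and $1-\eta$, we obtain
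\[
M^2\le(\delta^2/\ell)\|J\|^2+\sqrt{2N\ell/3}\,M\|J\|.
\]
Because $\min_\ell(a/\ell+b\sqrt\ell)=3(ab^2/4)^{1/3}$, every laminate in this model has
\begin{equation}\label{eq:plw}
r\ge\sqrt{2/(9N)} .
\end{equation}

\subsection{Twisted Level Winding (TLW) Method}\label{sec:tlw}

A tall, narrow line is hardly affected by fields parallel to its side walls. It suffers proximity loss mainly from the horizontal field normal to them. The TLW method removes the mean of this component by reversing the field along a half circle.

Fix $N\ge2$, a level thickness $h=T/N$, a maximal line pitch $w\le h$ and a small gap fraction $\epsilon$. Below, ``fixed'' and ``bounded'' mean independently of $d$. The method has six steps: (a) choice of the target field, (b) assignment of currents to the levels, (c) division into lines, (d) opening of wiring channels, (e) balancing of the channels and (f) series connection.

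(a) As in target-field coil design~\cite{turner}, we start from a stream function. Let $\psi$ be real, continuous and piecewise linear on a triangulated square, and zero on its boundary and outside. Put $\Psi=d\,\psi(x/d,y/d)$. The target is the decaying field with scalar potential $\Psi$ at $z=0$. Its horizontal and vertical components there are
\[
\bm u=-\nabla_t\Psi,\qquad v=(-\Delta_t)^{1/2}\Psi,\qquad \|\bm u\|=\|v\|\propto d .
\]

(b) Let $\bm u_j$ be $-\bm u$ rotated about $\ez$ by $j\pi/N$, so that $\bm u_0=-\bm u$ and $\bm u_N=\bm u$. Level $j$, counted from below, is assigned the sheet current
\begin{equation}\label{eq:K}
\bm K_j=\ez\times(\bm u_j-\bm u_{j-1}),\qquad |\bm K_j|=2|\bm u|\sin\frac{\pi}{2N},
\end{equation}
which is constant on each triangle. Since $|\bm u_j|=|\bm u_{j-1}|$, the mean field $(\bm u_j+\bm u_{j-1})/2$ is parallel to $\bm K_j$. The individual $\bm K_j$ are not conserved at the triangle edges, but their sum $2\ez\times\bm u$ is.

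(c) The upper fraction $1-\epsilon$ of level $j$ is the layer $\mathrm L_j$. Choose a current $I$ such that $I/|\bm K_j|\le w$ wherever $\bm u\ne0$. In each such triangle, fill $\mathrm L_j$ with straight lines along $\bm K_j$ at the pitch $I/|\bm K_j|$. Their width is $1-\epsilon$ times the pitch.

(d) Cut the lines off at a fixed distance from the triangle edges, leaving a channel along each edge. Remove the boundedly many lines that pass within a large fixed distance of a vertex. Mark a fixed fine grid on the channel borders, and taper each line end to one grid interval, its terminal. Divide the channels into boxes of a fixed number of grid intervals, with one further box at each vertex that also takes up the leftover lengths.

(e) Along any stretch of a channel, each of the at most $2N$ adjoining families of lines delivers the flux of its $\bm K_j$, up to a bounded multiple of $I$. These fluxes cancel by (b), so the net number of incoming lines is bounded. Hence a bounded number of directed links between neighbouring boxes balances every channel box. The surpluses left at the vertices are bounded and sum to zero, and further links along a spanning tree of the edges remove them. Finally, add two opposite links between any two neighbouring boxes. The boxes, joined by lines and links, now form a connected directed graph with equal in- and out-degrees. It therefore has an Euler circuit.

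(f) In every box, join each incoming line or link to its successor in the circuit. To do so, lead the terminals to distinct positions, bring them down to $\mathrm L_1$ through vias, and connect them by thin polygonal paths whose crossings are bridged in $\mathrm L_2$. Apart from the bounded leftover lengths, which are spanned by straight links, only finitely many box configurations occur as $d$ varies. We fix one layout for each.

The outcome is a single closed wire without branches, into which we insert one port. The series connection forces the same current $I$ through all lines.

\section{Design outcome and loss limit}

We establish two results for the model of Sec.~\ref{sec:methods}.

\medskip\noindent\textbf{Achievable loss.} \textit{Fix $N\ge2$, $\delta$, $h=T/N$ and $w\le h$. For every $\gamma>0$ and all sufficiently large $d$, one main and three auxiliary TLW wires satisfy (\ref{eq:task}) with $r\le r_{\rm tw}+\gamma$, where}
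\begin{equation}\label{eq:upper}
r_{\rm tw}=\frac{\delta}{T}\Big(2N\sin\frac{\pi}{2N}\Big)^2\Big(1+\frac{h^4}{180\,\delta^4}\Big)+\frac{2Tw^2}{3\delta^3}.
\end{equation}

\noindent\textbf{Loss limit.} \textit{For every $d$, any stack of $N$ levels and total thickness $T$ that satisfies (\ref{eq:task}) has}
\begin{equation}\label{eq:lower}
r\ge\frac{\delta}{T}\,\max\left\{4,\ \frac{\pi^2}{1+13\,(N\delta^2/T^2)^{1/3}+7\delta/T}\right\}.
\end{equation}

\subsection{Loss of the twisted winding}

We let $d\to\infty$ first and $\epsilon\to0$ afterwards. Constants $C$, and those in $O(\sqrt\epsilon)$, depend on neither parameter. Constants $C_\epsilon$ and the other order symbols may depend on $\epsilon$. We call a quantity negligible if it is at most $C\sqrt\epsilon\,d+o(d)$.

Let $\bm J_1$ be a divergence-free trial current of strength $I$ along the wire that is uniform in the lines. By (d) and (f) it can be chosen with $|\bm J_1|\le C_\epsilon$ in the tapers and boxes. Its potential and field are $\bm A_1$ and $\bm H_1$.

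\medskip\noindent\textit{Reduction to the trial current.} Consider the gradients of all $H^1$ functions on the wire that are allowed a constant jump at the port. Let $\Pi$ project onto their orthogonal complement in $L^2$ of the metal. This complement consists of the eddy currents, which are divergence free, tangential to the walls and carry no net current. The physical current is $\bm J=\bm J_1+\bm Y$, where $\bm Y=\Pi\bm Y$ and Ohm's law reads $\Pi(\bm J+\kappa\bm A)=0$. It exists and is unique, because $\kappa$ is imaginary and $(-\Delta)^{-1}$ is bounded and self-adjoint on the metal. For the same reason $\Real\langle\bm Y,\kappa(\bm A-\bm A_1)\rangle=0$. Expanding $\|\bm J-\bm Y\|^2$ thus gives
\[
\|\bm J_1\|^2=\|\bm J\|^2+2\Real\langle\bm Y,\kappa\Pi\bm A_1\rangle+\|\bm Y\|^2 ,
\]
and completing the square shows that, at every frequency,
\begin{equation}\label{eq:trial}
\|\bm J\|^2\le\|\bm J_1\|^2+\frac{4}{\delta^4}\|\Pi\bm A_1\|^2 .
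\end{equation}

\medskip\noindent\textit{Field of the trial current.} Let $\bar{\bm J}$ equal $\bm K_j/h$ throughout level $j$. Outside a volume $O(d)$, the current $\bm J_1$ equals $\bar{\bm J}/(1-\epsilon)^2$ on a fraction $(1-\epsilon)^2$ of the volume and vanishes on the rest. Hence $\|\bm J_1-\bar{\bm J}\|$ is negligible, and (\ref{eq:K}) gives
\begin{equation}\label{eq:Jbar}
\|\bar{\bm J}\|^2=\frac1T\Big(2N\sin\frac{\pi}{2N}\Big)^2\|v\|^2 .
\end{equation}
After a horizontal Fourier transform, $(-\Delta)^{-1}$ has the kernel $\rme^{-k|z-z'|}/2k$. The map from currents to fields therefore has norm at most $T$ on $L^2$ of the slab. For $\bar{\bm J}$, which is a fixed pattern dilated by $d$, dominated convergence allows us to replace the exponential in the field by $1$ with an error $o(d)$. The horizontal field becomes $\frac12\int{\rm sgn}(z-z')\,\bar{\bm J}\times\ez\,\rmd z'$, which is the piecewise linear interpolation $\bm u(z)$ of $\bm u_0,\dots,\bm u_N$. The vertical field becomes $v$. Thus
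\begin{equation}\label{eq:H1}
\|\bm H_1-\bm u(z)-v\ez\|_{\rm slab}\quad\mbox{is negligible.}
\end{equation}
The Biot--Savart law also gives $|\bm H_1|\le C_\epsilon\log(d/T)$ everywhere for large $d$.

\medskip\noindent\textit{An estimate for $\Pi$.} We use two known inequalities for a bounded convex domain of diameter $D$. A function $g$ of zero mean obeys $\|g\|\le(D/\pi)\|\nabla g\|$~\cite{payne}. For a square-integrable field $\bm b$ with square-integrable curl there is a $g$ with $\|\bm b-\nabla g\|\le(D/\pi)\|\curl\bm b\|$~\cite{pauly}.

Cover the wire by a cyclic chain of pieces in which only neighbours overlap. Along the lines take bars of length between $3h$ and $6h$ that overlap by $h$. For each passage through a box take one piece of bounded diameter, which overlaps its neighbours in straight bars from a finite list of shapes. The convex hulls of these box pieces lie in a part $Z$ of the slab of volume $O(d)$, and they cover each point a bounded number of times. Let $\bm F$ be a field on the slab, and $\bm a$ a field on the lines that vanishes on the box pieces. Then
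\begin{equation}\label{eq:gauge}
\|\Pi\bm F\|\le\|\bm a\|+Ch\|\curl(\bm F-\bm a)\|_{\rm lines}+C_\epsilon\|\curl\bm F\|_Z .
\end{equation}
To see this, apply the second inequality to $\bm F-\bm a$ on each bar, and to $\bm F$ on the convex hull of each box piece. This yields functions $g_i$. Going along the wire, add constants such that $g_i-g_{i+1}$ has zero mean on the overlap, and interpolate linearly between $g_i$ and $g_{i+1}$ there. By the first inequality, the extra gradient is bounded by a constant times $\|\nabla g_i-\nabla g_{i+1}\|$, and hence by the two local errors. For overlaps in the lines this constant is absolute. After one circuit a constant mismatch remains, which we place at the port. The resulting $g$ has $\Pi\nabla g=0$, so $\|\Pi\bm F\|\le\|\bm a\|+\|\bm F-\bm a-\nabla g\|$. Summing the squared local errors gives (\ref{eq:gauge}).

\medskip\noindent\textit{Eddy currents in the lines.} In a line of level $j$ use right-handed coordinates $(s,n,\zeta)$, with $s$ along $\bm K_j$, $n$ measured from the centre of the line and $\zeta$ from the middle of the level. By step (b),
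\[
\bm u(z)=u_s\bm e_s-(K_j\zeta/h)\,\bm e_n,\qquad |u_s|\le|\bm u|,
\]
where $u_s$ is constant. The normal component has no constant term, which is the purpose of the twist. Let $\tilde v(s)$ be the average of $v$ across the line, and set
\[
\bm a=-\left[\frac{K_j}{h}\Big(\frac{\zeta^2}{2}-\frac{h^2}{24}\Big)+\tilde v\,n\right]\bm e_s+u_s\,n\,\ez .
\]
Then $\curl\bm a=\bm u(z)+\tilde v\ez$. Continuity of translations in $L^2$ gives $\|v-\tilde v\|_{\rm lines}=o(d)$. Cutting $\bm a$ off near the line ends affects a volume $O(d)$ and changes its curl by $o(d)$ in norm. For $\bm F=\bm A_1$, the second term of (\ref{eq:gauge}) is therefore negligible by (\ref{eq:H1}), and the third is $O(\sqrt d\log d)$. In $\|\bm a\|^2$ the cross term is odd in $n$, so
\[
\|\bm a\|^2\le\frac{h^4}{720}\|\bar{\bm J}\|^2+\frac{Tw^2}{12}\big(\|\bm u\|^2+\|v\|^2\big).
\]
Together with (\ref{eq:trial}) and (\ref{eq:Jbar}) this proves, for every target,
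\begin{equation}\label{eq:anytarget}
\delta\|\bm J\|^2/\|v\|^2\le r_{\rm tw}+O(\sqrt\epsilon)+o(1).
\end{equation}

\medskip\noindent\textit{Field at the ion.} Each component of $\bm H$ at the ion, and also $d\,\partial_zH_x$, has the form $\langle\bm F,\bm J\rangle$. Here $\bm F$ is the vector potential of a point dipole at the ion, or $d$ times its derivative. On the slab $\|\bm F\|\le C/d$ and $\|\curl\bm F\|\le C/d^2$. By (\ref{eq:gauge}) with $\bm a=0$, the eddy currents contribute at most $\|\Pi\bm F\|\|\bm Y\|=O(1/d)$. The difference $\bm J_1-\bar{\bm J}$ contributes $O(\sqrt\epsilon)+o(1)$. The contribution of $\bar{\bm J}$ tends to that of the sheet $2\ez\times\bm u$, which is the target value and does not depend on $d$.

Compactly supported piecewise linear functions are dense in the norm $\|\nabla_t\psi\|$, and they remain dense under the three continuous linear constraints $\bm H=0$. We can thus choose a main target that has a null at the ion and comes arbitrarily close to equality in (\ref{eq:pattern}). Outside its square we choose three auxiliary targets on small disjoint squares, with linearly independent fields at the ion. Vertical dipoles at $(\pm R,0)$ and $(0,R)$ have this property for large $R$, and hence so do sufficiently small windings.

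Drive the auxiliary wires with complex relative amplitudes $|c_i|\le1$. The footprints are disjoint, so all lines remain aligned with their mean horizontal field, and the estimates above hold for the four wires together. The field at the ion is affine in the $c_i$, with coefficients within $O(\sqrt\epsilon)+o(1)$ of their target values. It therefore vanishes exactly for some $c_i=O(\sqrt\epsilon)+o(1)$. Scaling all currents to the gradient $B'$ and using (\ref{eq:anytarget}) proves the first result.

\subsection{Loss limit for arbitrary layouts}

The argument rests on the vertical Maxwell stress
\[
S(z)=\|\bm H_t(z)\|^2-\|H_z(z)\|^2 .
\]
We show that a loss below $\pi^2\delta/T$ requires stress, and then that (\ref{eq:ohm}) permits very little of it.

\medskip\noindent\textit{An inequality for all currents in the slab.} Write the Fourier transform of $\bm H$ as $-\rmi p\,\hat{\bm k}+m\,\ez\times\hat{\bm k}+q\,\ez$. With primes denoting $\partial_z$, the equations $\nabla\cdot\bm H=0$ and $\curl\bm H=\bm J$ give
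\[
q'=-kp,\qquad|\hat{\bm J}|^2=|p'+kq|^2+|m'|^2+k^2|m|^2 .
\]
Matching to the decaying exterior fields gives $p=q$ at the top, $p=-q$ at the bottom and $m=0$ at both faces. In particular $S$ vanishes at both faces. We integrate $(p\pm q)'=\mp k(p\pm q)+(p'+kq)$ from the face where $p\pm q$ vanishes. This shows that $|p|,|q|\le\frac12\int|p'+kq|\,\rmd z$. Likewise $|m|\le\frac12\int|m'|\,\rmd z$. Consequently
\begin{equation}\label{eq:dc}
\|\bm H_t(z)\|^2\le\frac T4\|\bm J\|^2,\qquad\|H_z(z)\|^2\le\frac T4\|\bm J\|^2 .
\end{equation}
With (\ref{eq:r}) this is the elementary direct-current limit $r\ge4\delta/T$. We claim that also
\begin{equation}\label{eq:stress}
\|\bm J\|^2\ge\frac{\pi^2}{T}\|H_z(0)\|^2+\frac{\pi^2}{T^2}\int_{-T}^0S\,\rmd z .
\end{equation}

It suffices to prove this for each $k>0$. Rescale to $T=1$ and centre the slab at $z=0$. Wirtinger's inequality $\int|m'|^2\ge\pi^2\int|m|^2$ disposes of $m$. An integration by parts gives
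\[
\int|p'+kq|^2=\int\big(|p'|^2+2k^2|p|^2+k^2|q|^2\big)+2k\big(|q_+|^2+|q_-|^2\big),
\]
where $q_\pm=q(\pm\frac12)$. It is thus enough to show that
\[
Q=\int\big(|p'|^2-\pi^2|p|^2+\pi^2|q|^2\big)+2k\big(|q_+|^2+|q_-|^2\big)\ge\pi^2|q_+|^2 .
\]
The form $Q$ and the boundary conditions split into a part with $q$ even and $p$ odd, and a part with $q$ odd and $p$ even. Let $\alpha$ and $\beta$ be the respective values of $p=q$ at the top, so that $q_+=\alpha+\beta$.

For odd $q$ we have $\int p=-2\beta/k$, and $p-\beta$ vanishes at both faces. Hence
\[
Q_{\rm odd}\ge\pi^2\int\big(|p-\beta|^2-|p|^2\big)=\pi^2(1+4/k)|\beta|^2 .
\]
For even $q$ write $p=\alpha\sin\pi z+\rho$. The remainder $\rho$ vanishes at $0$ and $\pm\frac12$, so
\[
\int\big(|p'|^2-\pi^2|p|^2\big)=\int\big(|\rho'|^2-\pi^2|\rho|^2\big)\ge3\pi^2\|\rho\|^2 .
\]
Moreover $\int(q-\alpha)=k\int zp=2k\alpha/\pi^2+k\int z\rho$, which implies
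\[
\int|q|^2\ge(1+4k/\pi^2)|\alpha|^2-k|\alpha|\,\|\rho\|/\sqrt3 .
\]
Minimizing over $\|\rho\|$ gives $Q_{\rm even}\ge(\pi^2+8k-\pi^2k^2/36)|\alpha|^2$. The boundary term alone gives $Q_{\rm even}\ge4k|\alpha|^2$. Using the first bound for $k\le10$ and the second for $k\ge10$, we find $Q_{\rm even}\ge\pi^2(1+k/4)|\alpha|^2$. The reciprocals of $1+k/4$ and $1+4/k$ add up to one. The Cauchy--Schwarz inequality then yields $Q\ge\pi^2|\alpha+\beta|^2$, which proves (\ref{eq:stress}).

\medskip\noindent\textit{The stress carried by the layers.} Put $\bm f=\bm J\times\ez=\partial_z\bm H_t-\nabla_tH_z$. From $\nabla\cdot\bm H=0$ we get $S'=2\Real\langle\bm f,\bm H_t\rangle$. As $S$ vanishes at both faces,
\begin{equation}\label{eq:Phi}
\Big|\int S\,\rmd z\Big|=\Big|\int\Big(z+\frac T2\Big)S'\,\rmd z\Big|\le T\Phi,\qquad\Phi=\int|\langle\bm f,\bm H_t\rangle|\,\rmd z .
\end{equation}
Within one layer the cross section does not depend on $z$. We may therefore mollify in $z$ and pass to the limit in the estimates below. In the metal, the horizontal part of (\ref{eq:ohm}) is
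\[
\partial_z\bm J_t-\nabla_tJ_z=-\kappa\bm H\times\ez .
\]
Take the inner product of $\bm J_t$ with this equation and with its $z$ derivative. Integrate by parts, using $\nabla_t\cdot\bm J_t=-\partial_zJ_z$ and the fact that no current crosses the side walls. This gives
\begin{eqnarray}
\kappa\langle\bm f,\bm H_t\rangle=\langle\bm J_t,\partial_z\bm J_t\rangle-\langle\partial_zJ_z,J_z\rangle,\label{eq:id1}\\
\partial_z\langle\bm J_t,\partial_z\bm J_t\rangle=\|\partial_z\bm J(z)\|^2+\kappa\langle\bm f,\partial_z\bm H_t\rangle .\label{eq:id2}
\end{eqnarray}
Let $\eta(z)$ be the distance to the nearest layer face divided by $\ell$, capped at $1$, and put $X=\|\eta\,\partial_z\bm J\|$. Multiply (\ref{eq:id2}) by $\eta^2$ and integrate over all layers. Since $\|\partial_z\bm H\|\le\|\nabla\bm H\|=\|\bm J\|$, we obtain $X^2\le2X\|\bm J\|/\ell+|\kappa|\|\bm J\|^2$, and therefore
\[
X\le\big(2/\ell+|\kappa|^{1/2}\big)\|\bm J\| .
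\]
Now split $\Phi$ with the weights $\eta$ and $1-\eta$. By (\ref{eq:id1}), the first part is at most $X\|\bm J\|/|\kappa|$. For the second we use (\ref{eq:dc}) and $\int(1-\eta)^2\rmd z\le4N\ell/3$. The result is
\[
\Phi\le\left(\frac{\delta^2}{\ell}+\frac{\delta}{\sqrt2}+\sqrt{\frac{NT\ell}{3}}\right)\|\bm J\|^2 .
\]
For the best $\ell$ the bracket equals $(9N\delta^2T/4)^{1/3}+\delta/\sqrt2$. We insert this into (\ref{eq:Phi}) and (\ref{eq:stress}), and note that $\pi^2(9/4)^{1/3}<13$ and $\pi^2/\sqrt2<7$. With (\ref{eq:r}) this proves (\ref{eq:lower}).

\subsection{Comparison}

For $w\ll\delta^2/T$ the last term of (\ref{eq:upper}) drops out. The first is smallest at $h=60^{1/4}\delta=2.78\,\delta$, where
\begin{equation}
r_{\rm tw}\le4.73/N .
\end{equation}
The best thickness does not shrink as levels are added. Eight twisted levels give $r_{\rm tw}=0.58$ and sixteen give $0.29$. Equal foils would need about $24$ and $95$ levels for the same values. By (\ref{eq:plw}), the advantage over every laminate grows at least in proportion to $\sqrt N$.

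At any fixed level thickness, (\ref{eq:lower}) shows that the order $1/N$ cannot be improved. More precisely, let $r_{\min}$ be the infimum over all layouts with $T=Nh$. As $d\to\infty$ and then $N\to\infty$, all limiting values of $r_{\min}T/\delta$ lie between
\[
\pi^2\qquad\mbox{and}\qquad\pi^2\Big(1+\frac{h^4}{180\,\delta^4}\Big).
\]
The two ends differ by less than $9\%$ for $h=2\delta$ and by less than $0.6\%$ for $h=\delta$. The bounds (\ref{eq:upper}) and (\ref{eq:lower}) merge for $\delta/\sqrt N\ll h\ll\delta$, where the least possible dissipation is asymptotically
\begin{equation}
P_{\min}=\frac{16\pi^3}{\sigma T}\Big(\frac{B'd^2}{\mu_0}\Big)^2 .
\end{equation}
This value does not depend on the frequency. It exceeds the direct-current limit by $\pi^2/4$, the squared ratio of a half circle to its diameter.

\section{Conclusion and Outlook}

We have shown that thick planarized levels of the kind introduced in Ref.~\cite{bautista} can reduce the loss of a microwave gate conductor as $1/N$, with an exact field null at the ion. This improves on the $1/\sqrt N$ law of lamination, and a lower bound over all layouts fixes the constant. Both bounds compare $\|\bm J\|$ with the normal field at the chip surface. They therefore carry over to other targets, such as elongated quadrupoles for ion strings or the fields of many gate zones.

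These results do not yet amount to a better device. The construction is asymptotic in $d$, and we have not determined the height at which the wiring channels become negligible. In particular we claim no gain for the chip of Refs.~\cite{bautista,hahn}, which has $d\approx15\,\delta$. At $h=2.78\,\delta$, keeping the last term of (\ref{eq:upper}) near a tenth of the first requires $w\approx\delta/2N$. At gigahertz frequencies this is far finer than the lines demonstrated in Ref.~\cite{bautista}. The model omits capacitance between turns, dielectric and feed losses, and size effects in the conductivity. A long wire would have to be divided by further ports carrying the same current, which leaves the analysis unchanged. The RF and DC trap electrodes are covered by the lower bound but are not part of the construction, and they would have to be very thin or finely slotted.

It remains to find the optimum for stacks as thick as the ion height, and for levels much thicker than the skin depth, where our two bounds separate. Since only ratios of lengths to $\delta$ enter, twisted windings may be easiest to test first in planar coils at megahertz frequencies, where the required lines are correspondingly wider.

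\end{document}
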